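\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{theorem}
{\theorembodyfont{\slshape}
 \newtheorem{theorem}{Theorem}
 \newtheorem{lemma}{Lemma}}
{\theorembodyfont{\upshape}
 \newtheorem{remark}{Remark}}
\def\Proof{{\smallskip\noindent{\em Proof. }}}
\def\endProof{{\hfill$\Box$\medskip}}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\M{{\mathcal{M}}}
\newcommand\Hh{{\mathcal{H}}}
\newcommand\A{{\mathcal{A}}}
\newcommand\Q{{\mathcal{Q}}}
\newcommand\K{{\mathcal{K}}}
\newcommand\Z{{\mathcal{Z}}}
\newcommand\dv{\operatorname{div}}
\newcommand\id{\operatorname{id}}
\newcommand\Step[2]{\medskip\noindent{\bf Step #1.} \emph{#2}\par\smallskip\noindent}

\title{Ideal flows that return to compact support at prescribed times\footnote{
{\it Keywords:\/} Euler equations, far-field, spatial spreading,
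concentration-diffusion, compact support, gluing.\hfill\break
{\it Mathematics subject classification:\/} 35Q31, 76B03, 35B40}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v$ be any smooth solution of the unforced Euler equations in
$\R^d\times[0,T]$, $d\ge2$, with compactly supported initial velocity, and let
$0<t_1<\dots<t_N\le T$. We construct smooth solutions $u$, arbitrarily close to $v$
in the Lipschitz norm, such that: (i) the fluid is exactly at rest outside a ball at
the times $0,t_1,\dots,t_N$; (ii) at every other time $u$ has a tail of exact order
$|x|^{-d-1}$. This settles, in a strong form, the inviscid concentration-diffusion
problem raised by Brandolese. More generally, the whole exterior flow can be prescribed
at the times~$t_i$. Finiteness of the set of times is necessary.
\end{abstract}

\section{Introduction}

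The pressure of an incompressible fluid acts at infinite speed. It is therefore natural
to ask whether, without walls or forces, a bounded portion of the fluid can move while
all the rest is still, and at which instants this can occur. One can of course arrange
it at the initial time. In general the whole fluid is then set in motion at once, and a
return to rest near infinity requires infinitely many nonlinear identities to hold
simultaneously.

We show in this paper that, for an ideal fluid, all these identities can be imposed at
any finite set of times, in any dimension, by a small change of an arbitrary given flow.

\subsection{Statement of the main result}

We consider the Euler equations in $\R^d$, $d\ge2$,
\begin{equation}\label{euler}
 \partial_tu+\P(u\cdot\nabla u)=0,\qquad \dv u=0,
\end{equation}
where $\P$ is the Leray projector. A \emph{localized solution} on $[0,T]$ is a solution
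that belongs to $C([0,T],H^k)$ for all $k$ and has $u(0)\in C_0^\infty(\R^d)$. Such a
solution satisfies
\begin{equation}\label{tail}
 u(x,t)=\nabla\bigl(Q_u(t):\nabla^2\Phi\bigr)(x)+O(|x|^{-d-2}),\qquad
 Q_u(t)=\Bigl(\int_0^t\!\!\int u\otimes u\,dx\,ds\Bigr)^{\!\circ},
\end{equation}
where $\Delta\Phi=\delta$ and $^\circ$ denotes the trace-free part. The first term is
homogeneous of degree $-d-1$, and it is absent only if $Q_u(t)=0$. This spreading
mechanism was found by Dobrokhotov and Shafarevich~\cite{DS}. We refer to \cite{BM,BV}
for the Navier--Stokes equations and to \cite{MT} for complete expansions of Euler flows.

Brandolese~\cite{Bra} discovered that spreading can be reversed. For $d=2,3$ he built
small symmetric Navier--Stokes flows whose decay improves from $|x|^{-d-1}$ to
$|x|^{-d-2}$ at instants close to $N$ prescribed ones. He conjectured that inviscid flows
exhibit the same effect \cite[Section~1.2]{Bra}. His argument was adapted to the
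Boussinesq system in~\cite{FSY}. Better decay has been obtained by imposing more
symmetry~\cite{Bra04} or by adding a force~\cite{BP}.

For \eqref{euler}, the regular flows with compactly supported velocity that we know of
are very special. They are steady, like Gavrilov's flow \cite{Gav,CLV,EF}, or are built
from rigid rotations, as in~\cite{EFR}. General localization results are available for
the weak solutions produced by convex integration~\cite{EPP}. Our main result concerns
classical solutions and requires neither symmetry nor smallness of the given flow.

\begin{theorem}\label{th1}
Let $d\ge2$, let $v$ be a localized solution on $[0,T]$, let $0<t_1<\dots<t_N\le T$ and
$\epsilon>0$. There is a localized solution $u$ on $[0,T]$ with the following properties.
\begin{itemize}
\item[(i)] $u(\cdot,t_i)$ has compact support for $i=1,\dots,N$.
\item[(ii)] For every other $t\in(0,T]$, we have
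$\lim_{r\to\infty}r^{d+1}|u(r\omega,t)|>0$ for a.e.\ unit vector $\omega$.
\item[(iii)] $u(x,0)=v(x,0)$ for $|x|\le1/\epsilon$, and
$|u-v|+|\nabla(u-v)|<\epsilon$ in $\R^d\times[0,T]$.
\end{itemize}
If $Q_v(t_i)=0$ for all $i$, one can require in addition that
\begin{itemize}
\item[(iv)] $\|u(t)-v(t)\|_{L^2}<\epsilon$ for $0\le t\le T$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $Q_v(t_i)=0$ is necessary if (i) and (iv) are to hold for every $\epsilon$,
because $Q_u$ depends continuously on $u\in C([0,T],L^2)$. Thus, among the infinitely
many identities that express (i), only the first one is an obstruction in the energy
norm, and none is an obstruction in the Lipschitz norm.
\end{remark}

The proof in \cite{Bra} uses the explicit form of the heat flow and finds the zeros of
one scalar function. We proceed differently. After rescaling, $v$ is a tiny vortex at the
origin, and we add three structures to it.

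The first is a \emph{core} of finitely many vortices. It cancels $Q_v$ at the times $t_i$
and deforms the distant fluid in a generic way in between. The second consists of
spherical \emph{layers} of smaller and smaller vortices. Each layer halves what remains of
the exterior flow at the times~$t_i$, without undoing the deformation. The third is a weak
smooth \emph{coat} of vorticity, which removes the remainder exactly. One coat can do $N$
different jobs because it has been deformed in $N$ different ways; this is expressed by a
coercive inequality for harmonic functions in $N+1$ metrics. The three structures act on
each other, and we adjust them simultaneously by the Schauder--Tychonoff theorem.

Some of these ideas have classical ancestors. Hiding a source behind many smaller ones
recalls balayage and Wolff's series~\cite{Wol}. Producing a compactly supported correction
from an estimate on the adjoint problem, up to a finite-dimensional space that is treated
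separately, is the scheme of Corvino's gluing theorem~\cite{Cor}.

\subsection{Prescribed far fields and rigidity}

Near infinity a localized solution is irrotational, divergence-free and $O(|x|^{-d-1})$.
At finitely many times there is no other constraint.

\begin{theorem}\label{th2}
Let $v$, $t_i$, $\epsilon$ be as in Theorem~\ref{th1}. Let $V_1,\dots,V_N$ be irrotational
divergence-free fields, defined outside a ball, with $V_i=O(|x|^{-d-1})$. There is a
localized solution $u$ on $[0,T]$ satisfying (iii) and such that $u(x,t_i)=V_i(x)$ for all
$i$ and all large $|x|$.
\end{theorem}

On the other hand, the finite set in Theorem~\ref{th1} cannot be replaced by any infinite
proper subset of $[0,T]$. This is a short consequence of the time analyticity of particle
paths, see Section~\ref{sec3}.

\begin{theorem}\label{th3}
For a localized solution on $[0,T]$, the set of times at which it has compact support is
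either finite or equal to $[0,T]$. The same holds for the set of times at which it is
$O(|x|^{-n})$, for any fixed~$n$.
\end{theorem}

\subsection{Notations}

We write $B_r=B(0,r)$, and $\M$ is the space of real symmetric trace-free $d\times d$
matrices. We let $\Hh_L$ be the space of harmonic polynomials with no term of degree
$\le L$, and $\Hh=\Hh_1$. The dot product on $\C^d$ is bilinear. For vector fields $b,w$
we put $(b\cdot\Omega(w))_l=\sum_jb_j(\partial_jw_l-\partial_lw_j)$. For a
volume-preserving diffeomorphism $X$ we put
\[
 G[X]=DX^{-1}DX^{-T},\qquad X^*\nabla h=DX^{-1}(\nabla h)\circ X=G[X]\,\nabla(h\circ X).
\]
The last field is divergence-free when $h$ is harmonic. Throughout Section~\ref{sec2},
\[
 a=v(0),\qquad \Lambda=\exp\bigl(T(\|\nabla v\|_\infty+2)\bigr),\qquad 0<\epsilon\le1,
\]
and $k>d/2+2$ is a fixed integer. We use freely the local theory of \eqref{euler} in
$H^k$, the continuation of solutions while $\nabla u$ is bounded, and global existence
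for $d=2$ (see \cite{MB,Inci}).

\section{Inviscid concentration-diffusion effects}\label{sec2}

\subsection{The impulse density and the far field}

We first collect some classical facts (see \cite{Ose} for this formulation). Let $u$ be a
smooth solution and $X_t$ its flow. To a field $g\in C_0^\infty$ we associate the compactly
supported field $m_g$ given by $m_g(X_t(x),t)=DX_t(x)^{-T}g(x)$. Then
\begin{equation}\label{pair}
 \int m_g(t)\cdot\nabla h=\int g\cdot X_t^*\nabla h,\qquad
 \frac{d}{dt}\int m_g\cdot Z=\int m_g\cdot(u\cdot\nabla Z-Z\cdot\nabla u)
\end{equation}
for time-independent $h$ and $Z$. The field $w=\P m_g$ satisfies
\begin{equation}\label{weq}
 \partial_tw+\P\bigl(u\cdot\Omega(w)\bigr)=0,
\end{equation}
and $\Omega(w)=\Omega(m_g)$ vanishes outside the support of $m_g$. For $g=u(0)$ one gets
Weber's formula $u=\P m_{u(0)}$.

If $m\in C_0^\infty$ and $x$ lies outside its support, then
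\begin{equation}\label{far}
 \P m(x)=\nabla_x\int m(y)\cdot\nabla_y\Phi(x-y)\,dy .
\end{equation}
In particular $|\nabla^n\P m(x)|\le C_n\|m\|_{L^1}\operatorname{dist}(x,\operatorname{supp}m)^{-d-n}$.
Expand $\Phi(x-y)$ in homogeneous harmonic polynomials of $y$. For large $|x|$, $\P m$ is
then a convergent sum over $n\ge1$ of fields homogeneous of degree $1-d-n$. The $n$-th one
vanishes if and only if $\int m\cdot\nabla h=0$ for all homogeneous harmonic $h$ of
degree~$n$. Hence
\begin{equation}\label{crit}
 \P m\ \hbox{has compact support}\iff\int m\cdot\nabla h=0\ \hbox{ for all harmonic polynomials }h.
\end{equation}

Let $w=\P m$ and $Z=c+Hx$, with $c\in\R^d$ and $H\in\M$. The field
$w\cdot\nabla Z-Z\cdot\nabla w$ is divergence-free and belongs to $L^2$. So it has the same
integral against $m$ as against $w$, and
\begin{equation}\label{self}
 \int m\cdot(w\cdot\nabla Z-Z\cdot\nabla w)=H:\int w\otimes w .
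\end{equation}
For a localized solution and $m=m_{u(0)}$, this gives $\int m(t)=0$ and
$\int m(t)\cdot Hx=H:Q_u(t)$, and \eqref{tail} follows. For $Q\in\M$ we have
$Q:\nabla^2\Phi=c_d\,(Qx\cdot x)|x|^{-d-2}$ with $c_d\ne0$. The gradient of this function
vanishes at $x$ only if $Qx=0$. Thus (ii) holds at time $t$ as soon as $Q_u(t)\neq0$.

\subsection{The building blocks}

For a divergence-free $A\in C_0^\infty$, let $W^A$ be the solution with datum $A$, and
$Q^A=Q_{W^A}$. Let $\A$ be the set of those $A$ for which $W^A$ exists on $[0,T]$ and
satisfies $|W^A|+|\nabla W^A|\le\epsilon/2$ there. Let $\Q$ be the set of finite sums of
functions $Q^A$ with $A\in\A$.

\begin{lemma}\label{dense}
$\Q$ is a dense linear subspace of $\{q\in C^1([0,T],\M):q(0)=0\}$.
\end{lemma}

\Proof
For $0<\ell\le1$, the dilation $A\mapsto\ell A(\cdot/\ell)$ preserves $\A$. It multiplies
both $Q^A$ and $\|A\|_{L^2}^2$ by $\ell^{d+2}$. So $\Q$ is stable under positive
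multiples. The set $\A$ is also $O(d)$-invariant, and the conjugates of an element of $\M$
by all signed permutations add up to zero. Hence $-Q^A\in\Q$, and $\Q$ is a linear space.

Let $\mathcal V$ be the closure of $\{q':q\in\Q\}$ in $C([0,T],\M)$, and put
$R^A=(Q^A)'$. For any divergence-free $A\in C_0^\infty$ and small $\lambda>0$, we have
$\lambda A\in\A$ and $R^{\lambda A}(t)=\lambda^2R^A(\lambda t)$. Taylor's formula in
$\lambda$ shows, by induction on $n$, that $t^n(R^A)^{(n)}(0)\in\mathcal V$. Now $O(d)$
acts irreducibly on $\M$. By the Weierstrass theorem it is enough to check that none of
the functionals
\[
 I_n(A)=\frac{d^n}{dt^n}\Big|_{t=0}\int W^A_1W^A_2\,dx,\qquad n\ge0,
\]
vanishes identically. Eliminating the time derivatives through \eqref{euler}, we see that
$I_n$ is continuous in a Sobolev norm. If it vanishes on compactly supported data, it
therefore vanishes on all divergence-free data in $H^\infty=\bigcap_s H^s$.

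Suppose that this happens. We claim that it also happens in dimension two. If $d\ge3$,
write $x=(x',x'')\in\R^2\times\R^{d-2}$ and take $A=(\chi(\delta x'')A'(x'),0)$, with
$0\le\chi\in C_0^\infty$, $\chi\ne0$. In the variables $(x',\delta x'')$, the gradient and
the Leray projector converge strongly, as $\delta\to0$, to those acting on $x'$ only.
By induction, $\partial_t^jW^A(0)$ converges in $H^\infty$ to
$(\chi^{j+1}\partial_t^jW^{A'}(0),0)$. So
$\delta^{d-2}I_n(A)\to I_n(A')\int\chi^{n+2}$, which proves the claim.

Along every planar solution, $\int W_1W_2$ is then a polynomial in $t$. It is bounded on
$[0,\infty)$ by the energy, so it is constant, and $I_1\equiv0$. But for a stream function
$\psi$ one has $I_1=\int p\,(\partial_1^2-\partial_2^2)\psi$, where
$\Delta p=2\det\nabla^2\psi$. Take
\[
 \psi=\chi(\delta x)\bigl(\cos x_1+\cos2x_2+\cos(x_1+2x_2)\bigr),
\]
now with $\chi$ real, $\widehat\chi\in C_0^\infty$ and $\int\chi^3=1$. To leading order, the
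coefficients of the three cosines are $(-4,-1,-\frac45)\chi^2$ in $p$, and $(-1,4,3)\chi$
in $(\partial_1^2-\partial_2^2)\psi$. Hence $\delta^2I_1\to-\frac65$, a contradiction.
\endProof

In particular, $q\mapsto(q(t_i))_i$ maps $\Q$ onto $\M^N$. By compactness of the unit
sphere of $\M^N$, there are a finite set $\A_0\subset\A$ and $c_0>0$ such that
\begin{equation}\label{dict}
 \min_{A\in\A_0}\ \sum_{i=1}^NQ^A(t_i):H_i\le-c_0\max_i|H_i|
 \qquad\hbox{for all }(H_i)\in\M^N .
\end{equation}

\subsection{Superposition of small vortices}

Let $\mathcal P$ be a finite subset of $\A\cup\{a\}$. Consider finitely many disjoint balls
$D_j=B(x_j,s_j)\subset B_2$ with $s_j\le1$, sizes $\ell_j>0$ and profiles
$A_j\in\mathcal P$. Let $f$ be a smooth divergence-free field supported in
$\{3\le|x|\le7\}$. We set
\[
 a_j=\ell_jA_j\Bigl(\frac{x-x_j}{\ell_j}\Bigr),\qquad
 \gamma=\sum_j\ell_j^{d+1}s_j^{-d-k}+\|f\|_{H^k},\qquad \beta=\gamma^{1/(d+1)} .
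\]
Notice that $\ell_j\le\ell_j/s_j\le\beta$. In the next lemma, the constants depend on $d$,
$T$, $v$ and $\mathcal P$, but not on the number of vortices.

\begin{lemma}\label{super}
If $\gamma$ is small enough, the solution $U$ with datum $\sum_ja_j+f$ exists on $[0,T]$.
Its flow $X_t$ and the inverse of $X_t$ are $\Lambda$-Lipschitz, and $|U|\le C\beta$.
Moreover, with $w_j=\P m_{a_j}$ and $w_f=\P m_f$, the following holds for $0\le t\le T$.
\begin{itemize}
\item[(a)] $w_j=\ell_jW_j\bigl((x-y_j(t))/\ell_j,t\bigr)$, where $|y_j-x_j|\le C\gamma$ and
$\|W_j-W^{A_j}\|_{H^k}\le C\gamma$. Also $\|w_f\|_{H^k}\le C\|f\|_{H^k}$.
\item[(b)] $|U-w_j|+|\nabla(U-w_j)|\le C\gamma$ in $X_t(D_j)$, and
$|U|+|\nabla U|\le C\gamma$ outside $\bigcup_jX_t(D_j)$.
\item[(c)] If $h$ is harmonic in $X_t(D_j)$, then
\[
 \Bigl|\int m_{a_j}(t)\cdot\nabla h-\ell_j^{d+2}Q^{A_j}(t):\nabla^2h(X_tx_j)\Bigr|
 \le C\beta\,\ell_j^{d+2}\sup_{X_t(D_j)}\bigl(|\nabla h|+|\nabla^2h|+s_j|\nabla^3h|\bigr).
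\]
\end{itemize}
\end{lemma}

\Proof
We work on a time interval on which $|\nabla U|\le\|\nabla v\|_\infty+2$. There $X_t^{\pm1}$
is $\Lambda$-Lipschitz, so $|m_{a_j}|\le C\ell_j$ and $\|m_{a_j}\|_{L^1}\le C\ell_j^{d+1}$.
The support of $m_{a_j}$ lies in $B(X_tx_j,C\ell_j)$, while
$X_t(D_j)\supset B(X_tx_j,s_j/\Lambda)$. The support of $m_f$ is at distance at least
$1/\Lambda$ from $X_t(B_2)$. Since $U=\sum w_j+w_f$, formula \eqref{far} shows that
$b_j=U-w_j$ satisfies
\begin{equation}\label{amb}
 |\nabla^nb_j|\le C\gamma\quad\hbox{in }X_t(D_j),\qquad 0\le n\le k .
\end{equation}
The same bounds hold for $\sum_jw_j$ outside $\bigcup_jX_t(D_j)$.

Define $y_j$ by $y_j'=b_j(X_tx_j,t)$ and $y_j(0)=x_j$, so that $|y_j-x_j|\le C\gamma$. We
drop the index $j$ and use the variable $\xi=(x-y(t))/\ell$. Put
\[
 W=w_j/\ell,\qquad M=m_{a_j}/\ell,\qquad B=(b_j-y')/\ell,\qquad \xi_*=(X_tx_j-y)/\ell .
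\]
By \eqref{weq},
\[
 \partial_tW+\P(W\cdot\nabla W)=-\P\bigl(B\cdot\Omega(W)\bigr),\qquad W(0)=A .
\]
The supports of $M$ and $\Omega(W)$ lie within bounded distance of $\xi_*$. Within any
fixed such distance, \eqref{amb} gives $|\nabla^nB|\le C\gamma\ell^{n-1}$ for
$1\le n\le k$, and $B(\xi_*)=0$. So in the last equation we may replace $B$ by a cut-off
$\tilde B$ with $\|\tilde B\|_{C^k}\le C\gamma$. For a divergence-free field $V$, the terms
with $k+1$ derivatives of $V$ in $\langle\tilde B\cdot\Omega(V),V\rangle_{H^k}$ can be
integrated by parts. This bounds the product by $C\|\tilde B\|_{C^k}\|V\|_{H^k}^2$. The
usual energy estimate for $V=W-W^A$ is then
\[
 \frac d{dt}\|V\|_{H^k}\le C\bigl(1+\|V\|_{H^k}\bigr)\|V\|_{H^k}+C\gamma ,
\]
and $\|V\|_{H^k}\le C\gamma$ follows. In the same way, cutting off $\sum w_j$ near the
support of $m_f$, we get
$\frac d{dt}\|w_f\|_{H^k}\le C(\gamma+\|w_f\|_{H^k})\|w_f\|_{H^k}$. This proves (a) and (b).
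They imply $|U|\le C\beta$ and $|\nabla U|\le\|\nabla v\|_\infty+1+C\gamma$, which improves
our assumption. So the solution and the estimates extend to $[0,T]$.

To prove (c), observe that $\xi_*'=W(\xi_*,t)$, so $\xi_*$ is bounded. By \eqref{pair} and
\eqref{self}, for $Z=c+H\xi$ with $H\in\M$,
\[
 \frac d{dt}\int M\cdot Z=H:\int W\otimes W+\int M\cdot(HB-Z\cdot\nabla B).
\]
At $t=0$ we have $\int M\cdot Z=0$, since $A$ is divergence-free and $Z$ is a gradient.
Take first $H=0$. On the support of $M$ we have
$\nabla B=\nabla B(\xi_*)+O(\gamma\ell)$. Hence
$|\frac d{dt}\int M|\le C\gamma|\int M|+C\gamma\ell$, and $|\int M|\le C\gamma\ell$. Taking
next $c=0$, we obtain
\[
 \Bigl|\int M\cdot H(\xi-\xi_*)-H:Q^A(t)\Bigr|\le C\gamma|H|.
\]
Finally $\int m_{a_j}\cdot\nabla h=\ell^{d+1}\int M\cdot\nabla h(y+\ell\xi)\,d\xi$. Expanding
$\nabla h$ to first order at $X_tx_j$ gives~(c).
\endProof

\subsection{Harmonic functions in several metrics}

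Let $G_0,\dots,G_N$ be real positive definite matrices and $\nu$ a unit vector. We say that
the $G_i$ are \emph{separated in the direction $\nu$} if, whenever $\zeta\in\C^d$ and
$\operatorname{Im}\zeta$ is a nonzero multiple of $\nu$, the system
\begin{equation}\label{sep}
 c_i\,G_i\zeta\cdot\zeta=0\quad(0\le i\le N),\qquad\sum_{i=0}^Nc_iG_i\zeta=0
\end{equation}
has only the solution $c=0$ in $\C^{N+1}$. This is a condition of Lopatinskii type. The
next lemma says that it is produced by the strain of a generic weak quadrupole. For
$P=(P_1,\dots,P_N)\in\M^N$ we put $S_0=0$ and $S_i=\nabla^2(P_i:\nabla^2\Phi)$.

\begin{lemma}\label{generic}
For almost every $P\in\M^N$ there is $\kappa>0$ with the following property. If
$0<\eta\le\kappa$, $5\le|x|\le6$, $G_0=I$, and $G_1,\dots,G_N$ are symmetric matrices with
\begin{equation}\label{Gi}
 |G_i-I+2\eta S_i(x)|\le\kappa\eta ,
\end{equation}
then $G_0,\dots,G_N$ are positive definite and separated in the direction $x/|x|$.
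\end{lemma}

\Proof
Suppose that the property fails for $P$ along a sequence $\kappa\to0$. Normalize the
solutions of \eqref{sep} by $|c|=1$ and $\operatorname{Im}\zeta=\nu=x/|x|$. Since
$G_i\zeta\cdot\zeta=0$ for some $i$, the vectors $\zeta$ are bounded. Along a subsequence
$x$, $c$ and $\zeta$ converge, and the limit of $\zeta$ is $\xi+i\nu$ with $\xi,\nu$
orthonormal. Write $G_i=I+\eta T_i$, so that $T_i\to-2S_i(x)$. By \eqref{sep},
$T_i\zeta\cdot\zeta$ takes the same value for all $i$ with $c_i\ne0$, and
$(\sum c_i)\zeta+\eta\sum c_iT_i\zeta=0$. We pass to the limit and use the homogeneity of
$S_i$. Calling $\mathcal I$ the support of the limiting $c$, we obtain
\[
 \sum c_i=0,\qquad\sum c_iS_i(\nu)\zeta\in\C\zeta,\qquad
 S_i(\nu)\zeta\cdot\zeta\ \hbox{ is independent of }i\in\mathcal I .
\]
Fix $i_0\in\mathcal I$ and let $r=\#\mathcal I-1\ge1$. The $r$ vectors
\[
 v_i=(S_i(\nu)-S_{i_0}(\nu))\zeta\in\C^d/\C\zeta,\qquad i\in\mathcal I\setminus\{i_0\},
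\]
lie in the hyperplane $\zeta^\perp/\C\zeta\simeq\C^{d-2}$, and they are linearly dependent.
The set of such $r$-tuples has complex codimension $r+\max(0,d-1-r)\ge d-1$ in
$(\C^d/\C\zeta)^r$.

For fixed $\nu$, $\xi$, $\mathcal I$ and $i_0$, the real linear map $P\mapsto(v_i)$ is onto.
Indeed, let $\tau,\tau'\perp\nu$. Up to the factor $c_d$, the $\nu\nu$, $\nu\tau$ and
$\tau\tau'$ entries of $S_i(\nu)$ are
\[
 d(d+1)P_i\nu\cdot\nu,\qquad-2(d+1)P_i\nu\cdot\tau,\qquad
 2P_i\tau\cdot\tau'-(d+2)(P_i\nu\cdot\nu)\,\tau\cdot\tau' .
\]
So $P_i\mapsto S_i(\nu)$ is an automorphism of $\M$. Moreover, in a basis in which
$\zeta=e_1+ie_2$, the class of $D\zeta$ has coordinates $D_{11}-D_{22}+2iD_{12}$ and
$D_{l1}+iD_{l2}$, $l\ge3$. These take arbitrary values as $D$ ranges over $\M$.

Thus, for each pair $(\nu,\xi)$, the exceptional $P$ form a set of real codimension at least
$2d-2$. The pairs form a manifold of dimension $2d-3$, and all these sets are
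semi-algebraic. Their union has therefore measure zero in $\M^N$.
\endProof

We fix such $P$ and $\kappa$, and a number $0<\eta\le\kappa$. We call \emph{admissible} an
$N$-tuple $(X_1,\dots,X_N)$ of smooth volume-preserving diffeomorphisms of $\R^d$ such that
\begin{itemize}
\item $X_i^{\pm1}$ is $\Lambda$-Lipschitz and $|X_i-\id|\le1/4$ in $\R^d$;
\item $X_i-\id$ has norm at most $1$ in $C^2(\{3\le|x|\le7\})$;
\item $G_i=G[X_i]$ satisfies \eqref{Gi} for $5\le|x|\le6$.
\end{itemize}
For $h=(h_1,\dots,h_N)\in\Hh^N$ and $5\le r\le6$ we set
\[
 Y_h=\sum_{i=1}^NX_i^*\nabla h_i,\qquad
 [h]_r^2=\sum_{i=1}^N\int_{X_i(B_r)}|\nabla h_i|^2 .
\]
Let $\Sigma_r=\{4<|x|<r\}$, and let $\Pi_r$ be the orthogonal projector of $L^2(\Sigma_r)$
onto the orthogonal complement of $\{\nabla\varphi:\varphi\in H^1(\Sigma_r)\}$. A field in
the range of $\Pi_r$, extended by zero, is divergence-free in $\R^d$.

\begin{lemma}\label{coercive}
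There are $L\ge2$ and $C_*$ such that, for all admissible tuples and all $r\in[5,6]$,
\[
 [h]_r\le C_*\|\Pi_rY_h\|_{L^2(\Sigma_r)},\qquad h\in\Hh_L^N .
\]
\end{lemma}

\Proof
We start with constant matrices $G_0,\dots,G_N$, separated in the direction $\nu$, and with
functions $\psi_i\in H^1$ in the half-space $\{x\cdot\nu>0\}$. We claim that
\begin{equation}\label{half}
 \sum_{i=0}^N\|\nabla\psi_i\|_{L^2}\le C\Bigl\|\sum_{i=0}^NG_i\nabla\psi_i\Bigr\|_{L^2}
 +C\sum_{i=0}^N\|\dv G_i\nabla\psi_i\|_{\dot H^{-1}} .
\end{equation}
After subtracting solutions of Dirichlet problems, we may assume that
$\dv G_i\nabla\psi_i=0$, with $\nabla\psi_i\in L^2$. The tangential Fourier transform of
$\psi_i$ is then $c_i(\xi)e^{i\tau_is}$, where $s=x\cdot\nu$. Here
$\zeta_i=\xi+\tau_i\nu$ satisfies $G_i\zeta_i\cdot\zeta_i=0$ and
$\operatorname{Im}\tau_i>0$. The Hermitian form
\[
 c\longmapsto\int_0^\infty\Bigl|\sum_ic_iG_i\zeta_ie^{i\tau_is}\Bigr|^2ds
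\]
is positive definite. Indeed, if it vanishes, each group of terms with the same $\tau_i$
vanishes, and gives a solution of \eqref{sep}. The form is continuous in $\xi\ne0$ and
homogeneous of degree one in~$\xi$. So it dominates $|\xi||c|^2$, and \eqref{half} follows
from Plancherel's theorem.

Inequality \eqref{half} is stable under small $L^\infty$ perturbations of the coefficients.
Flattening the boundary, we see that it also holds in a ball, for functions supported near a
boundary point $x_0$, provided the coefficients are uniformly close there to matrices
separated in the normal direction at $x_0$.

Suppose now that the lemma is false. Then we have sequences of admissible tuples, of radii
$r$ and of $h\in\Hh_L^N$, with $L\to\infty$, $[h]_r=1$ and $\|\Pi_rY_h\|\to0$. Passing to a
subsequence, we may assume that $r\to r_\infty$, that $X_i^{\pm1}$ converge locally
uniformly, and that $G_i=G[X_i]$ converge uniformly in $\{3\le|x|\le7\}$. The limiting
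matrices satisfy \eqref{Gi}. Together with $G_0=I$, they are thus separated in the normal
direction at each point of $\partial B_{r_\infty}$. By a dilation with ratio tending to one,
we may regard the radius $r$ as fixed.

The harmonic functions $h_i$ are locally bounded in the limiting domain, which is connected
and contains the origin. They vanish at the origin to an order that tends to infinity. So
they tend to zero locally uniformly, with their derivatives. Hence
$\varphi_i=h_i\circ X_i$ is bounded in $H^1(B_r)$ and tends to zero in
$H^1_{\rm loc}(B_r)$. By Rellich's theorem it also tends to zero in $L^2(B_r)$.

Write $\Pi_rY_h=Y_h+\nabla\varphi_0$, where $\varphi_0$ has mean zero in $\Sigma_r$. This
function is harmonic. Since $Y_h\rightharpoonup0$, it tends to zero weakly in
$H^1(\Sigma_r)$ and strongly in $L^2(\Sigma_r)$. Altogether, in $\Sigma_r$,
\[
 \dv G_i\nabla\varphi_i=0\quad(0\le i\le N),\qquad
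 \sum_{i=0}^NG_i\nabla\varphi_i=\Pi_rY_h\to0\ \hbox{ in }L^2 .
\]
We apply \eqref{half} to $\psi_i=\chi\varphi_i$, where $\chi$ is a cut-off near a point of
$\partial B_r$. We have
\[
 \dv G_i\nabla\psi_i=\dv(\varphi_iG_i\nabla\chi)+\nabla\chi\cdot G_i\nabla\varphi_i .
\]
The last term tends to zero weakly in $L^2$, hence strongly in $H^{-1}$. So the right-hand
side of \eqref{half} tends to zero, and $\nabla\varphi_i\to0$ in $L^2$ near $\partial B_r$.
With the interior convergence, this contradicts $[h]_r=1$.
\endProof

\subsection{The construction of the initial datum}

We treat Theorems \ref{th1} and \ref{th2} together; in the former, $V_i=0$. Write
$V_i=\nabla\psi_i$, with $\psi_i$ harmonic and $O(|x|^{-d})$. Let $\chi$ be a smooth function
that vanishes on a large ball and equals $1$ near infinity. By Green's formula,
$\Delta(\chi\psi_i)\in C_0^\infty$ has vanishing moments of orders $0$ and $1$. It is
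therefore equal to $-\dv\mu_i$, with $\mu_i\in C_0^\infty$ and $\int\mu_i=0$. Then
$\P\mu_i=V_i$ near infinity. We take $\mu_i=0$ if $V_i=0$, and we define $Q_i\in\M$ by
$\int\mu_i\cdot Hx=H:Q_i$ for $H\in\M$.

\Step{1}{The core.}
Let $\pi(t)=t\prod_i(t-t_i)$. We choose $A_0=a$ and $A_1,\dots,A_J\in\A$ so that
$q=\sum_{j=0}^JQ^{A_j}$ has the following properties:
\begin{itemize}
\item[(q1)] $q(t_i)=Q_i$ for all $i$;
\item[(q2)] Lemma~\ref{generic} applies to $P_i=\int_0^{t_i}q(t)\,dt$;
\item[(q3)] if all $Q_i$ are zero, the smooth function $q/\pi$ has no zero in $[0,T]$;
\item[(q4)] if $Q_v(t_i)=Q_i$ for all $i$, then
$\sum_{j\ge1}\|A_j\|_{L^2}^2<\epsilon^2/(2\Lambda^2)$.
\end{itemize}
To do so, take $q_*\in Q_v+\Q$ satisfying (q1), with $q_*=Q_v$ in the case of (q4). By
Lemma~\ref{dense}, the elements of $\Q$ that vanish at the $t_i$ are dense among the $C^1$
functions that vanish at $0$ and at the $t_i$. On the latter space, division by $\pi$ is
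continuous with values in $C([0,T],\M)$. So there is a finite-dimensional space
$\mathcal U\subset\Q$ of functions vanishing at the $t_i$ on which the maps
\[
 \tilde q\mapsto\Bigl(\int_0^{t_i}\tilde q\Bigr)_i\in\M^N\qquad\hbox{and}\qquad
 \tilde q\mapsto(\tilde q/\pi)(t)\in\M\quad(0\le t\le T)
\]
are all onto. For almost every $\tilde q\in\mathcal U$, the sum $q=q_*+\tilde q$ satisfies
(q2). It also satisfies (q3), because the excluded set is a smooth one-parameter family of
affine subspaces of codimension $\dim\M\ge2$. For (q4), take $\tilde q$ small and expand it
in a basis of $\mathcal U$. Each basis vector and its opposite are fixed sums of functions
$Q^A$, and dilating these profiles gives a representation of $\tilde q$ with total energy
$O(|\tilde q|)$.

We set $\mathcal P=\A_0\cup\{A_0,\dots,A_J\}$ and introduce a small parameter $\ell>0$. Let
\[
 \alpha=\frac1{d+k},\qquad\eta=\ell^{d+2},\qquad e_n=2^{1-n}\ell^{\alpha/2}\eta,\qquad
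 \mu_i^\ell=\ell\mu_i(\cdot/\ell).
\]
Fix points $\bar x_0=0,\bar x_1,\dots,\bar x_J$ at mutual distances larger than $2$. The core
$a^{\rm core}$ is the sum of the vortices with profiles $A_j$, centres
$x_j=\ell^\alpha\bar x_j$, radii $s_j=\ell^\alpha$ and sizes $\ell_j=\ell$.

\Step{2}{The layers.}
Let $X_t$ be any flow such that $X_t^{\pm1}$ is $\Lambda$-Lipschitz and $|X_t-\id|\le1/4$.
We write $X_i=X_{t_i}$. For $h\in\Hh^N$ and $1\le r\le2$, put
\[
 |h|_r=\max_i\ \max_{X_i(\overline{B_r})}|\nabla^2h_i| .
\]
Since $\nabla h_i(0)=0$, integration along the image of a segment and the interior estimates
for harmonic functions give
\begin{equation}\label{int}
 |\nabla h_i(X_ix)|\le C|h|_r\quad(|x|\le r),\qquad
 |\nabla^3h_i(X_ix)|\le C\delta^{-1}|h|_r\quad(|x|\le r-\delta),
\end{equation}
where $C$ depends only on $d$ and $\Lambda$.

Let $r_n=2-1/n$, $\delta_n=r_{n+1}-r_n$ and $r_n'=r_n+\delta_n/2$, for $n\ge1$. Given
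$0<\rho<1/2$, we choose on the sphere $|x|=r_n$ a finite family of points
$(x_j)_{j\in J_n}$, each carrying a profile $A_j\in\A_0$. We require that every point of the
sphere be within $\rho\delta_n$ of a point carrying any given profile. This can be done with
$\#J_n\le C\delta_n^{1-d}$ and with disjoint balls $D_j$ of radius
$s_j=\rho'\delta_n\le\delta_n/4$, where $\rho'$ is independent of $n$. Put
\[
 \Gamma_j(h)=\sum_{i=1}^NQ^{A_j}(t_i):\nabla^2h_i(X_ix_j).
\]
Then $|\Gamma_j(h)|\le C_0|h|_{r_n}$, where $C_0\ge c_0$ depends only on $\A_0$. By the
maximum principle, the maximum defining $|h|_{r_n}$ is attained at a point $X_ix$ with
$|x|=r_n$. We apply \eqref{dict} to the matrices $\nabla^2h_i(X_ix)$, and move $x$ to a
nearby point $x_j$ with the appropriate profile. By \eqref{int}, the error is at most
$C\rho|h|_{r_n'}$. We fix $\rho$, independently of $n$, $\ell$ and the flow, so small that
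\begin{equation}\label{norming}
 \min_{j\in J_n}\Gamma_j(h)\le-c_0|h|_{r_n}+\frac{c_0}8|h|_{r_n'} .
\end{equation}
The $n$-th layer $a^{(n)}$ is the sum of the vortices indexed by $J_n$, with sizes given by
\[
 \ell_j^{d+2}=\theta_j+\frac{e_n}{8C_0\,\#J_n},\qquad
 \theta^n=(\theta_j)_{j\in J_n}\in\Theta_n=\Bigl\{\theta_j\ge0,\ \sum\theta_j\le e_n/c_0\Bigr\}.
\]
In particular $\sum_{j\in J_n}\ell_j^{d+2}\le2e_n/c_0$.

\Step{3}{Estimates that are uniform in the number of layers.}
We consider data of the form
\begin{equation}\label{datum}
 U(0)=a^{\rm core}+\sum_{n<n_0}a^{(n)}+f,\qquad\|f\|_{H^k}\le\ell\eta,
\end{equation}
with $f$ as in Lemma~\ref{super}. Until $n_0$ is chosen, and again in Section~\ref{end}, all
estimates as $\ell\to0$ are uniform in $n_0$, $\theta^n$ and $f$. The $e_n$ decay
geometrically, whereas $\#J_n$ and $1/s_j$ grow polynomially. Therefore $\gamma\le C\ell^d$,
and $\beta\le C\ell^\alpha$. For small $\ell$, Lemma~\ref{super} applies, all sizes satisfy
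$\ell_j\le\ell$, and the flow of $U$ has the properties required in Step~2. Using this flow,
we define for $g\in C_0^\infty$
\[
 \langle g,h\rangle=\sum_{i=1}^N\int m_g(t_i)\cdot\nabla h_i=\int g\cdot Y_h,\qquad
 \mu(h)=\sum_{i=1}^N\int\mu_i^\ell\cdot\nabla h_i .
\]

The core stays within $O(\ell^\alpha)$ of the origin. By Lemma~\ref{super}(c), \eqref{int}
and (q1), both $\langle a^{\rm core},h\rangle$ and $\mu(h)$ are equal to
$\eta\sum_iQ_i:\nabla^2h_i(0)+O(\ell^\alpha\eta)|h|_1$. For small $\ell$ we deduce that
\begin{equation}\label{core}
 |\langle a^{\rm core},h\rangle-\mu(h)|\le\frac{e_1}2|h|_1 .
\end{equation}
In the same way,
\begin{equation}\label{layer}
 \Bigl|\langle a^{(n)},h\rangle-\sum_{j\in J_n}\theta_j\Gamma_j(h)\Bigr|
 \le\Bigl(\frac18+C\beta\Bigr)e_n|h|_{r_{n+1}}\le\frac{e_n}4|h|_{r_{n+1}} .
\end{equation}

Next we combine \eqref{far} with Lemma~\ref{super}(c), taking for $h$ the $x$-derivatives of
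$y\mapsto\Phi(x-y)$. The layers contribute $O(\sum e_n)=o(\eta)$, and $w_f$ contributes
$O(\ell\eta)$. Hence, uniformly for $0\le t\le T$,
\[
 U(t)=\eta\,\nabla\bigl(q(t):\nabla^2\Phi\bigr)+o(\eta)\qquad\hbox{in }C^2(\{5/2\le|x|\le8\}).
\]
In $\{3\le|x|\le7\}$ it follows that $X_i=\id+O(\eta)$ in $C^2$, that
$DX_i=I+\eta S_i+o(\eta)$, and that $G[X_i]=I-2\eta S_i+o(\eta)$. Thus, for small $\ell$, the
tuple $(X_i)$ is admissible.

We fix such an $\ell$ and take $L$ and $C_*$ from Lemma~\ref{coercive}. These numbers depend
on $\ell$, but \emph{not on $n_0$}.

\Step{4}{The coat and the low moments.}
Let $R_n=6-1/n$, so that $R_{n+1}-R_n=\delta_n$. By interior estimates,
$|h|_2\le C_1[h]_5$. We put $e_n'=2^{1-n}C_1e_{n_0}$. Let $\chi_n$ be an even mollifier at
scale $\rho''\delta_n$, where $\rho''\le1/4$. For admissible tuples we have
$|\nabla Y_h|\le C\sum_i(|\nabla h_i|+|\nabla^2h_i|)\circ X_i$ in $\{3\le|x|\le7\}$. The
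interior $L^2$ estimate for harmonic functions then gives
$\|\chi_n*Y_h-Y_h\|_{L^2(\Sigma_{R_n})}\le C\rho''[h]_{R_n+\delta_n/2}$. We fix $\rho''$,
independently of $n$ and $n_0$, so that
\begin{equation}\label{moll}
 \|\chi_n*Y_h-Y_h\|_{L^2(\Sigma_{R_n})}\le\frac1{4C_*}[h]_{R_n+\delta_n/2}.
\end{equation}
The coat is $f=\sum_{n\ge1}f_n$, where $f_n$ belongs to
\[
 \mathcal F_n=\bigl\{\chi_n*F:\ \dv F=0,\ \operatorname{supp}F\subset\overline{\Sigma_{R_n}},\
 \|F\|_{L^2}\le C_*e_n'\bigr\}.
\]
This is a compact convex subset of $H^{k+1}$. Since $\sum_n2^{-n}\delta_n^{-s}<\infty$ for
every $s$, the series converges in all Sobolev spaces. So $f$ is smooth, divergence-free and
supported in $\{3\le|x|\le7\}$. Moreover $\|f\|_{H^k}\le C_2e_{n_0}$, with $C_2$ independent
of $n_0$.

Lemma~\ref{coercive} says nothing about polynomials of degree at most $L$. To handle them we
introduce one more parameter. Let $\mathcal L$ be the finite-dimensional space of linear
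forms on $\Hh^N$ that vanish on $\Hh_L^N$. We give it the norm dual to
$\max_i\max_{\overline{B_{1/2}}}|\nabla^2h_i|$, and we let $\K_0$ be its closed ball of
radius $e_1/2$. The full set of parameters is the compact convex set
\[
 \K=\K_0\times\prod_{n<n_0}\Theta_n\times\prod_{n\ge1}\mathcal F_n,\qquad
 z=\bigl(p,(\theta^n),(f_n)\bigr)\in\K .
\]
For $z\in\K$ we define the successive errors
\begin{align*}
 E_1&=\langle a^{\rm core},\cdot\rangle-\mu-p, & E_{n+1}&=E_n+\langle a^{(n)},\cdot\rangle
 \quad(n<n_0),\\
 E_1'&=E_{n_0}, & E_{n+1}'&=E_n'+\langle f_n,\cdot\rangle\quad(n\ge1).
\end{align*}
We also define $\tilde p\in\mathcal L$ by
$\tilde p(h)=-E_{n_0}(h^\flat)-\langle f,h^\flat\rangle$, where $h^\flat$ is the part of $h$
of degree at most $L$. There is a constant $C_3$, independent of $n_0$, such that
\begin{equation}\label{low}
 |E_{n_0}(h)|\le e_{n_0}|h|_2\ \hbox{ for all }h\in\Hh^N
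 \quad\Longrightarrow\quad\|\tilde p\|\le C_3e_{n_0}.
\end{equation}
We now choose $n_0$ so large that $C_2e_{n_0}\le\ell\eta$ and $C_3e_{n_0}\le e_1/2$. Then
every $z\in\K$ defines a datum of the form \eqref{datum}.

\subsection{End of the proof of Theorems~\ref{th1} and~\ref{th2}}\label{end}

The errors $E_n$, $E'_n$ and the norms $|h|_r$, $[h]_r$ all depend on $z$ through the flow of
$U$. In particular, changing one layer affects the errors left by the previous ones. This is
why we need a fixed point.

\Step{1}{Choosing each correction continuously.}
The datum $U(0)\in H^{k+1}$ is a continuous function of $z$. The solutions are uniformly
Lipschitz, hence bounded in $H^{k+1}$. By $L^2$ stability and interpolation, $X_i-\id$
depends continuously on $z$ in $C^1$. The fields $m_g(t_i)$ that enter $E_n$ and $E_n'$ then
depend continuously on $z$ in $L^2$. Consequently the sets
\begin{align*}
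 \Z_n&=\{z:\ |E_n(h)|\le e_n|h|_{r_n}\hbox{ for all }h\in\Hh^N\},\\
 \Z_n'&=\{z:\ |E_n'(h)|\le e_n'[h]_{R_n}\hbox{ for all }h\in\Hh_L^N\}
\end{align*}
are closed. We say that $\theta\in\Theta_n$, respectively $g\in\mathcal F_n$, is \emph{good
for $z$} if
\begin{align*}
 \Bigl|E_n(h)+\sum_{j\in J_n}\theta_j\Gamma_j(h)\Bigr|&\le\frac{e_n}4|h|_{r_{n+1}}
 &&\hbox{for all }h\in\Hh^N,\\
 |E_n'(h)+\langle g,h\rangle|&\le\frac{e_n'}2[h]_{R_{n+1}}
 &&\hbox{for all }h\in\Hh_L^N .
\end{align*}
These conditions are convex in $\theta$ and in $g$.

Let $z_0\in\Z_n$, $n<n_0$, and let $|h|_{r_n'}\le1$. Put the whole mass $e_n/c_0$ on an index
$j$ that realizes the minimum in \eqref{norming}. This gives $\theta\in\Theta_n$ with
$E_n(h)+\sum\theta_j\Gamma_j(h)\le e_n/8$. The left-hand side is affine in $\theta$ and linear
in $h$, and $\Theta_n$ is compact and convex. By the minimax theorem~\cite{Fan}, one and the
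same $\theta$ works for all such $h$. Therefore, at $z_0$,
\begin{equation}\label{g1}
 \Bigl|E_n(h)+\sum_{j\in J_n}\theta_j\Gamma_j(h)\Bigr|\le\frac{e_n}8|h|_{r_n'} .
\end{equation}

Let now $z_0\in\Z_n'$. By Lemma~\ref{coercive}, $\Pi_{R_n}Y_h\mapsto-E_n'(h)$ is a well
defined linear form, of norm at most $C_*e_n'$. So there is $F$ in the range of $\Pi_{R_n}$,
with $\|F\|_{L^2}\le C_*e_n'$, such that $E_n'(h)+\int F\cdot Y_h=0$ for $h\in\Hh_L^N$. The
field $g=\chi_n*F$ belongs to $\mathcal F_n$. By \eqref{moll}, at $z_0$,
\begin{equation}\label{g2}
 |E_n'(h)+\langle g,h\rangle|\le\frac{e_n'}4[h]_{R_n+\delta_n/2},\qquad h\in\Hh_L^N .
\end{equation}

These $\theta$ and $g$ are good for all $z$ close to $z_0$. Indeed, for such $z$, the image of
$\overline{B_{r_n'}}$ under the flow at $z_0$ lies well inside the image of $B_{r_{n+1}}$ under
the flow at $z$. So the norm on the right of \eqref{g1} is at most the norm $|h|_{r_{n+1}}$
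computed at $z$. The supports of all the fields entering $E_n$, at $z$ and at $z_0$, lie in
this same set. By \eqref{int} and the continuity properties above, the left-hand side of
\eqref{g1} changes by $o(1)|h|_{r_{n+1}}$ as $z\to z_0$. The same reasoning applies to
\eqref{g2}, with the radii $R_n+\delta_n/2<R_{n+1}$ and the Cauchy--Schwarz inequality.

Cover $\Z_n$ by finitely many such neighbourhoods and add the open set $\K\setminus\Z_n$. A
subordinate partition of unity yields a continuous map $\hat\theta^n\colon\K\to\Theta_n$ such
that $\hat\theta^n(z)$ is good for $z$ whenever $z\in\Z_n$. Likewise, we obtain continuous maps
$\hat f_n\colon\K\to\mathcal F_n$ such that $\hat f_n(z)$ is good for $z$ whenever
$z\in\Z_n'$. Finally, let $\hat p(z)$ be the radial projection of $\tilde p$ onto $\K_0$.

\Step{2}{The fixed point.}
By the Schauder--Tychonoff theorem, the continuous map
$z\mapsto(\hat p,(\hat\theta^n),(\hat f_n))$ has a fixed point $z\in\K$. Let $U$ be the
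corresponding solution.

By \eqref{core} and the definition of $\K_0$, we have $z\in\Z_1$. If $z\in\Z_n$ and $n<n_0$,
then $\theta^n$ is good for $z$, and \eqref{layer} gives $z\in\Z_{n+1}$. Hence
$z\in\Z_{n_0}$. This has two consequences. First, $\|\tilde p\|\le e_1/2$ by \eqref{low}, so
that $p=\tilde p$. Second, $z\in\Z_1'$. If $z\in\Z_n'$, then $f_n$ is good for $z$, which means
that $z\in\Z_{n+1}'$. So $z\in\Z_n'$ for all $n$.

For every $h\in\Hh^N$ we have
\[
 \langle U(0),h\rangle-\mu(h)=p(h)+E_{n_0}(h)+\langle f,h\rangle .
\]
If $h\in\Hh_L^N$, then $p(h)=0$, and the right-hand side is $\lim_nE_n'(h)=0$. If
$h=h^\flat$, the right-hand side vanishes because $p=\tilde p$. In addition,
$\int m_{U(0)}(t_i)=0=\int\mu_i^\ell$. Thus $m_{U(0)}(t_i)-\mu_i^\ell$ is orthogonal to the
gradients of all harmonic polynomials. By \eqref{crit}, $U(t_i)-\P\mu_i^\ell$ has compact
support. Therefore
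\[
 u(x,t)=\ell^{-1}U(\ell x,t)
\]
is a localized solution on $[0,T]$ with $u(t_i)=V_i$ near infinity. In particular, (i) holds in
the situation of Theorem~\ref{th1}.

\Step{3}{Properties (ii), (iii) and (iv).}
We have constructed a solution $u$ for each small $\ell$, and we now let $\ell\to0$. Recall
that $\gamma/\ell\le C\ell^{d-1}\to0$.

By construction, $u(0)=a$ in the ball of radius $\ell^{\alpha-1}$. If $\ell x\in X_t(D_0)$,
where $D_0$ is the ball of the core that carries $a$, Lemma~\ref{super}(a,b) gives
$|u-v|+|\nabla(u-v)|\le C\gamma/\ell$ at $(x,t)$. At the other points it gives
$|u|+|\nabla u|\le\epsilon/2+C\gamma/\ell$, because $\ell_j\le\ell$ and the other profiles
belong to $\A$. These points satisfy $|x|\ge\ell^{\alpha-1}/\Lambda-C$, so that
$|v|+|\nabla v|=o(1)$ there. This proves (iii) and completes the proof of Theorem~\ref{th2}.

Let $g=U(0)-a^{\rm core}$. The vortices and the coat have disjoint supports, so
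$\|g\|_{L^2}^2\le C\sum e_n+\ell^2\eta^2=o(\eta)$. Hence
$\|\P m_g(t)\|_{L^2}\le\Lambda\|g\|_{L^2}=o(\eta^{1/2})$. By Lemma~\ref{super}(a), uniformly in
$t$,
\[
 u(t)=\sum_{j=0}^JW^{A_j}\bigl(\cdot-\ell^{\alpha-1}\bar x_j,t\bigr)+o(1)\qquad\hbox{in }L^2 .
\]
The terms of this sum become orthogonal as $\ell\to0$. It follows that $Q_u\to q$ in
$C^1([0,T])$. In the situation of Theorem~\ref{th1}, (i) gives $Q_u(t_i)=0$, and therefore
$Q_u/\pi\to q/\pi$ uniformly. By (q3), for small $\ell$ the only zeros of $Q_u$ are
$0,t_1,\dots,t_N$. This is (ii).

Finally, $\|u(0)-a\|_{L^2}^2\to\sum_{j\ge1}\|A_j\|_{L^2}^2$, and the energy inequality for the
difference gives $\|u(t)-v(t)\|_{L^2}\le\Lambda\|u(0)-a\|_{L^2}$. So (iv) follows from (q4).
The proof of Theorem~\ref{th1} is complete.
\endProof

\section{Rigidity in time, and large viscous flows}\label{sec3}

We first prove Theorem~\ref{th3}. We use the following known fact \cite[Theorem~1.1 and
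Corollary~1.3]{Inci}: if $d\ge2$, $s>d/2+1$, and $u\in C([0,T],H^s)$ solves \eqref{euler},
then $t\mapsto X_t-\id$ is real analytic on $[0,T]$ with values in $H^s$, hence in $C^1$.

Let $u$ be localized and let $h$ be a harmonic polynomial. By \eqref{pair},
\[
 \int m_{u(0)}(t)\cdot\nabla h=\int u(x,0)\cdot DX_t(x)^{-1}\nabla h(X_t(x))\,dx .
\]
Since $\det DX_t=1$, the integrand is a polynomial in $X_t$ and $DX_t$, with compactly
supported coefficients. So this moment is analytic in $t\in[0,T]$. By the expansion that
follows \eqref{far}, each of the sets in Theorem~\ref{th3} is the set of common zeros of a
family of such moments. It is therefore finite or equal to $[0,T]$.
\endProof

Together, Theorems \ref{th1} and \ref{th3} show that the proper subsets of $[0,T]$ that occur
as the set of times of compact support of a localized solution are exactly the finite sets
containing~$0$.

\begin{remark}
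The viscous flows of \cite{Bra} are small, and Remark~2 of that paper asks about large
amplitudes. Theorem~\ref{th1} provides data, different from those of \cite{Bra}, for which a
concentration of the energy is seen at all large amplitudes. Let $d=2,3$, let $u$ be given by
Theorem~\ref{th1}, and let $B$ be a ball containing the supports of all the $u(t_i)$. Let
$u^\lambda$ solve the Navier--Stokes equations with unit viscosity and datum $\lambda u(0)$.
Then $\lambda^{-1}u^\lambda(x,t/\lambda)$ solves the same equations with viscosity
$1/\lambda$. By the inviscid limit theorem for smooth solutions~\cite{Mas}, it is smooth on
$[0,T]$ for large $\lambda$ and converges to $u$ in $C([0,T],L^2)$. So the fraction of the
energy of $u^\lambda$ that lies outside $B$ at time $t/\lambda$ has a limit as
$\lambda\to\infty$. This limit is zero for $t=t_1,\dots,t_N$, and it is positive for every
other $t\in(0,T]$.
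\end{remark}

\begin{remark}
Our solutions are global when $d=2$. When $d\ge3$ they are constructed on the given interval
$[0,T]$, which is arbitrary if $v=0$. The size of their supports is not controlled as
$N\to\infty$. We do not know whether a non-stationary smooth flow in $\R^3$ can have compact
support throughout a time interval.
\end{remark}

\end{document}
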